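\documentclass[a4paper,twoside]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollaryx}[theoremx]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IS}{\mathbb{S}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{A short proof that periodic geodesic flows on simply connected\\ three-dimensional manifolds have no isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
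\noindent
Let $M$ be a simply connected Riemannian three-manifold all of whose geodesics are closed. Dittmer showed that the isotropy groups of its geodesic flow have odd order and that the isotropy set is empty or disconnected. In a second paper he used these results to prove Berger's conjecture that the flow is a free circle action. We give a short direct proof of freeness, which contains both results. It uses the rational cohomology of the free loop space and the adjunction and signature formulas on the four-dimensional space of geodesics.
\end{abstract}

\tableofcontents

\section{Introduction}

The compact symmetric spaces of rank one are the basic examples of Riemannian manifolds all of whose geodesics are closed, and the spheres carry many further metrics of this kind, going back to Zoll \cite{Besse}. By Wadsley's theorem \cite{Wadsley}, the unit speed geodesics of such a manifold $M$ share a period, so the geodesic flow is a circle action on the unit tangent bundle $T^1M$. Its \emph{isotropy set} consists of the vectors with nontrivial isotropy group. Berger conjectured that this set is empty when $M$ is simply connected. Gromoll and Grove \cite{GG} confirmed this for $\IS^2$, and Radeschi and Wilking \cite{RW} for spheres of dimension at least four.

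In dimension three, Olsen \cite{Olsen} showed that each component of the isotropy set is a circle bundle over $\IS^2$ with even Euler number. Dittmer \cite{D1} then proved that all isotropy groups have odd order and that there cannot be exactly one component. His proofs rest on computations in the integral and mod $2$ equivariant cohomology of the free loop space. In \cite{D2} he settled the conjecture by combining these two theorems with a study of $T^1M/\IS^1$ that involves Freedman's classification and pseudoholomorphic curves. We prove the final result directly.

\begin{theoremx}\label{thmA}
Let $M$ be a simply connected three-dimensional Riemannian manifold all of whose geodesics are closed. Then the $\IS^1$-action of the geodesic flow on $T^1M$ is free.
\end{theoremx}

The two main theorems of \cite{D1} follow at once.

\begin{corollaryx}\label{corB}
For $M$ as in Theorem~\ref{thmA}, every isotropy group of the geodesic flow has odd order, and the flow either is free or has an isotropy set with at least two components.
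\end{corollaryx}

Simple connectivity is the standing assumption of \cite{D1}, although it is not repeated in the statement of the second theorem there. It cannot be omitted; see Remark~\ref{remlens}.

The proof runs as follows. The quotient $Q=T^1M/\IS^1$ is an almost complex four-manifold with $b_2=2$ and signature zero. A component of the isotropy set with isotropy group of order $q$ and Euler number $a$ projects to a sphere $S\subset Q$. The adjunction formula gives
\[
S\cdot S=Na-2q,
\]
where $2N$ is the number of conjugate points per period. Counting critical manifolds of the energy shows that $N>q$, and $a$ is even. So $S\cdot S>0$, and there is room for only one such sphere. The identity $c_1(Q)^2=8$ then forces the component to be rationally null-homologous in $T^1M$. On the other hand, a cup product in the free loop space shows that it maps to $M$ with nonzero degree.

Apart from textbook facts, we use only Wadsley's theorem and the rational Morse theory quoted as Theorem~\ref{thmMB}. Both are also starting points of \cite{D1}. No result of \cite{D1,D2} is assumed, but several ingredients are taken from earlier work and reproved here. Lemma~\ref{lemindices} and Proposition~\ref{propstructure} are due to Olsen. Lemma~\ref{lemdegree}, with the idea of its proof, is a special case of a result in \cite[Section~3]{D1}. Lemma~\ref{lemcount} is an average index identity in the spirit of Rademacher \cite{Rad}. The smoothing of $Q$ is a standard construction \cite{Chen,MRT}. It is used in \cite{D2}, where the vanishing of the signature also appears, and where characteristic classes are played against the even Euler numbers to exclude the case of two components. What is new here is the self-intersection argument of Section~\ref{secproof}. It treats any number of components and needs no information on the parity of the isotropy orders.

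\section{Preliminaries}

From now on $M$ is as in Theorem~\ref{thmA}. Cohomology has real coefficients unless stated otherwise, and $P_t$ denotes the Poincar\'e polynomial.

\subsection{Geodesic flow}

By Wadsley's theorem we may scale the metric so that the least common period of the unit speed geodesics is $1$. Then $M$ is compact, hence an orientable and parallelizable homotopy $3$-sphere. The geodesic flow $\varphi_t$ is an effective action of $\IS^1=\IR/\IZ$ with finite isotropy groups on
\[
X:=T^1M\cong M\times\IS^2 .
\]
Let $Z$ be its generator, $\pi_M:X\to M$ the projection, and $\lambda$ the contact form $\lambda_v=\langle v,d\pi_M(\cdot)\rangle$. The flow preserves $\lambda$, and $\lambda(Z)=1$. The form $\omega=d\lambda$ is basic, that is, invariant and annihilated by $Z$. It is symplectic on $\xi=\ker\lambda$.

The reversal $v\mapsto -v$ conjugates $\varphi_t$ to $\varphi_{-t}$. It maps no orbit to itself, since $\varphi_t(v)=-v$ would give $\varphi_{t/2}(v)=-\varphi_{t/2}(v)$.

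Let $\Pi:X\to Q:=X/\IS^1$ be the quotient map. The space $Q$ is a closed four-orbifold, oriented by $\omega^2$. As for every circle action with finite isotropy groups, $H^*(Q)$ agrees with $H^*_{\IS^1}(X)$ and with the cohomology of the basic forms. The class $e=[\omega]\in H^2(Q)$ satisfies
\begin{equation}\label{eqe}
e\cdot e=\int_Q\omega^2>0,\qquad \Pi^*e=0\ \text{ in } H^2(X).
\end{equation}
The Gysin sequence gives $b_1(Q)=0$ and $b_2(Q)=2$. By Poincar\'e duality, $P_t(Q)=(1+t^2)^2$.

\subsection{Conjugate points}

We identify $\xi_v$ with the space of initial values $(Y,Y')$ of normal Jacobi fields along the geodesic of $v$. Then $\omega$ is given by $\langle Y_1',Y_2\rangle-\langle Y_1,Y_2'\rangle$. The plane $\{Y=0\}\cong v^\perp$ is Lagrangian and is oriented by an orientation of $M$. Let $w_1,w_2$ be a positive orthonormal basis of it.

Let $J$ be a complex structure on $\xi$ \emph{tamed} by $\omega$, meaning that $\omega(w,Jw)>0$ for $w\neq0$. Lagrangian planes are totally real for $J$. Hence $\sigma(v)=w_1\wedge w_2$ is a nowhere vanishing section of $\det\xi=\bigwedge^2_{\IC}\xi$, and
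\begin{equation}\label{eqwinding}
d\varphi_t(w_1)\wedge d\varphi_t(w_2)=f_v(t)\,\sigma(\varphi_t(v))
\end{equation}
defines a loop $f_v:\IR/\IZ\to\IC\setminus\{0\}$. We denote its winding number by $N$. It is independent of $v$ and $J$, because $X$ is connected and the tamed complex structures form a contractible space.

\emph{Every unit speed geodesic has exactly $2N$ conjugate points in $(0,1]$, counted with multiplicity.} This is the classical description of the Maslov index \cite{Duis}, and we recall the reason. Take the $J$ for which $Y'+iY$ is a complex coordinate, and let $\mathbf Y(t)$ be the matrix of normal Jacobi fields with $\mathbf Y(0)=0$ and $\mathbf Y'(0)=\mathrm{Id}$. The unitary matrix $(\mathbf Y'+i\mathbf Y)(\mathbf Y'-i\mathbf Y)^{-1}$ has determinant $f_v/\overline{f_v}$. The multiplicity of its eigenvalue $1$ is $\dim\ker\mathbf Y(t)$, and its eigenvalues always cross $1$ counterclockwise.

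All normal Jacobi fields have period $1$. So the conjugate points repeat with period $1$, and $N>0$ because $t=1$ is one of them.

\subsection{Morse--Bott theory on the free loop space}

Let $\Lambda M=W^{1,2}(\IS^1,M)$, let $p:\Lambda M\to M$ be evaluation at $0$, and let $E(c)=\int_0^1|\dot c|^2\,dt$. By a \emph{critical manifold} we mean a connected component of the set of nonconstant closed geodesics. Taking normalized initial vectors identifies the critical manifolds of length $\ell$ with the components of $\Fix(\varphi_\ell)\subset X$.

The fixed subspace of a symplectic linear map of finite order is symplectic. Hence a critical manifold $K$ has dimension $1$, $3$ or $5$. Accordingly, $K/\IS^1$ is a point, a closed surface oriented by $\omega$, or $Q$. The last case occurs exactly when $\ell\in\IZ$.

\begin{theorem}[Wilking \cite{Wil}, Olsen \cite{Olsen}, Radeschi--Wilking \cite{RW}]\label{thmMB}
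The energy $E$ is a Morse--Bott function, the negative bundles of its critical manifolds are orientable, and $E$ is perfect for $H^*_{\IS^1}(\Lambda M,M;\IQ)$.
\end{theorem}

Thus $\sum_K t^{\ind K}P_t(K/\IS^1)$ is the Poincar\'e series of $H^*_{\IS^1}(\Lambda M,M)$, which depends only on the homotopy type of $M$. The critical manifolds of the round sphere are five-dimensional and have indices $2,6,10,\dots$. Therefore
\begin{equation}\label{eqmorse}
\sum_K t^{\ind K}P_t(K/\IS^1)=(1+t^2)(t^2+t^4+t^6+\cdots).
\end{equation}

Let $\Lambda^0\subset\Lambda^1\subset\cdots$ be sublevel sets just above the successive critical values of $E$, so that $\Lambda^0\simeq M$. Up to homotopy, $\Lambda^i$ arises from $\Lambda^{i-1}$ by attaching the negative disc bundles of the critical manifolds on the $i$-th level. The Thom isomorphism gives
\begin{equation}\label{eqthom}
H^*(\Lambda^i,\Lambda^{i-1})\cong\bigoplus_{K\text{ on level }i}H^{*-\ind K}(K).
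\end{equation}

\section{The isotropy set of the geodesic flow}

This section contains all the information that we take from the free loop space. We first read off the critical manifolds from \eqref{eqmorse}. Then we compute $N$ and, when the isotropy set is connected, show that it is homologically nontrivial.

\begin{lemma}\label{lemindices}
There are no one-dimensional critical manifolds, and $K/\IS^1\cong\IS^2$ for every three-dimensional critical manifold $K$. Moreover, the series
\[
G(t):=\sum_{\dim K=3}t^{\ind K}+(1+t^2)\sum_{\dim K=5}t^{\ind K}
\]
equals $t^2+t^4+t^6+\cdots$.
\end{lemma}

\begin{proof}
Only even powers of $t$ occur in \eqref{eqmorse}. So all indices are even and all surfaces $K/\IS^1$ have genus zero. With $D(t)=\sum_{\dim K=1}t^{\ind K}$, the identity becomes
\begin{equation}\label{eqDG}
D(t)+(1+t^2)\,G(t)=(1+t^2)(t^2+t^4+\cdots).
\end{equation}
Reversal preserves the index and maps no orbit to itself, so the coefficients of $D$ are even. Reducing modulo $2$ and cancelling $1+t^2$, we see that each of $t^2,t^4,\dots$ has an odd, hence positive, coefficient in $G$. All coefficients of $D$ and $G$ are nonnegative, so \eqref{eqDG} forces $D=0$ and $G=t^2+t^4+\cdots$.
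\end{proof}

\begin{prop}\label{propstructure}
The isotropy set is a disjoint union of closed connected three-manifolds $C_1,\dots,C_k$, where $k\ge0$. All points of $C_j$ have the same isotropy group $\IZ/q_j\IZ$, and this group acts faithfully on the normal planes of $C_j$. The quotient $S_j=C_j/\IS^1$ is a two-sphere, and
\[
a_j:=q_j\int_{S_j}\omega
\]
is a positive even integer. Up to sign, it is the Euler number of the circle bundle $C_j\to S_j$.
\end{prop}

\begin{proof}
Let $v$ have isotropy group of order $q>1$, and let $C$ be the component of $\Fix(\varphi_{1/q})$ through $v$. By Lemma~\ref{lemindices}, $C$ has dimension three and $S=C/\IS^1$ is a sphere.

If $v'\in C$ has isotropy group of order $q'$, then $q$ divides $q'$. The component of $\Fix(\varphi_{1/q'})$ through $v'$ is a closed three-manifold contained in $C$, so it equals $C$. It therefore contains $v$, and $q'=q$. Thus the manifolds $C$ obtained in this way are equal or disjoint, and by compactness there are finitely many. An element of $\IZ/q\IZ$ acting trivially on a normal plane of $C$ acts trivially on a tangent space of $X$, hence on $X$, and is the identity.

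The map $C\to S$ is a principal bundle with group $\IR/\frac1q\IZ$. The form $q\lambda$ is a connection form with integral $1$ over each fibre. So $a=q\int_S\omega>0$ is the absolute value of the Euler number.

By Lemma~\ref{lemindices}, no two three-dimensional critical manifolds have the same index. Hence $C$ is invariant under reversal. Let $W\to S$ be the complex line bundle associated with $C\to S$. The map $[v,z]\mapsto[-v,\bar z]$ is a real linear involution of $W$ covering a free involution of $S$. So the real plane bundle $W$ is pulled back along a double covering of closed surfaces. Such a covering induces the zero map on $H^2(\,\cdot\,;\IZ/2\IZ)$. Thus $w_2(W)=0$, and $a$ is even.
\end{proof}

The critical manifolds are now known. There is one copy of $X$ for each positive integer length, and one copy of $C_j$ for each positive length in $\frac1{q_j}\IZ\setminus\IZ$.

\begin{lemma}\label{lemcount}
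We have $N=2+\sum_{j=1}^k(q_j-1)$. In particular, $N\geq q_j+1$ for every $j$.
\end{lemma}

\begin{proof}
Let $c$ be a closed geodesic of length $\ell$. The vector fields along $c$ that vanish at $0$ have codimension three in $T_c\Lambda M$. By the Morse index theorem, $\ind c$ therefore differs by at most three from the number of conjugate points in $(0,\ell)$. Hence $\ind c=2N\ell+O(1)$, uniformly in $c$.

We add up the coefficients of $G$ in degrees at most $2n$. Up to a bounded error, this counts the critical manifolds of length at most $n/N$, the five-dimensional ones twice. By Lemma~\ref{lemindices} the sum is $n$, so
\[
n=\frac nN\Bigl(2+\sum_{j=1}^k(q_j-1)\Bigr)+O(1).
\]
Divide by $n$ and let $n\to\infty$.
\end{proof}

\begin{lemma}\label{lemdegree}
If $k=1$, then $\pi_M:C_1\to M$ has nonzero degree.
\end{lemma}

\begin{proof}
The first positive critical level consists of a single critical manifold $K_1\cong C_1$. Every critical manifold contains an iterate of a geodesic in $K_1$, and iteration does not decrease the index. By Lemma~\ref{lemindices}, $K_1$ has index $2$, and all other critical manifolds have even index at least $4$. Each of them has $b_1=0$, since $b_1(X)=0$ and $a_1\ne0$. By \eqref{eqthom}, $H^5(\Lambda^i,\Lambda^{i-1})=0$ for all $i\geq2$. Hence $H^5(\Lambda M,\Lambda^1)=0$, and the restriction $H^5(\Lambda M)\to H^5(\Lambda^1)$ is injective.

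Let $m$ generate $H^3(M)$. Since $M$ is homotopy equivalent to the group $\IS^3$, the map $p$ is homotopy equivalent to the projection $\Omega\IS^3\times\IS^3\to\IS^3$. So there is $y\in H^2(\Lambda M)$ with $y\cup p^*m\neq0$, and this product remains nonzero on $\Lambda^1$.

As $H^2(\Lambda^0)=0$, the restriction of $y$ to $\Lambda^1$ comes from a multiple of the Thom class $\tau\in H^2(\Lambda^1,\Lambda^0)$. Therefore $\tau\cup p^*m\ne0$. Under \eqref{eqthom} this class corresponds to the restriction of $p^*m$ to $K_1$, which is the restriction of $\pi_M^*m$ to $C_1$.
\end{proof}

\section{The first Chern class of the space of geodesics}

We now make $Q$ into an almost complex manifold and express its first Chern class in terms of $e$ and the spheres $S_j$.

\begin{lemma}\label{lemsmooth}
There are a smooth structure and an almost complex structure on $Q$, and an invariant complex structure $J$ on $\xi$ tamed by $\omega$, with the following properties.
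\begin{enumerate}
\item[(i)] The map $\Pi$ is smooth, and $d\Pi:\xi\to\Pi^*TQ$ is complex linear. It is an isomorphism outside $\bigcup_jC_j$.
\item[(ii)] Each point of $C_j$ lies in a slice transverse to $Z$ on which, in suitable complex coordinates, $\Pi$ is given by $(z,w)\mapsto(z,w^{q_j})$ and $C_j$ by $w=0$.
\end{enumerate}
Here the tangent bundle of a slice is identified with $\xi$ by projection along $Z$. In particular, the $S_j$ are embedded spheres with complex tangent planes.
\end{lemma}

\begin{proof}
Outside $\bigcup_jC_j$ the action is free, and we use the quotient smooth structure. Fix $j$ and drop it from the notation. Let $\nu\subset\xi|_C$ be the $\omega$-orthogonal complement of $\xi\cap TC$, with an invariant Hermitian structure compatible with $\omega$. Identify an invariant tubular neighbourhood of $C$ with a disc bundle in $\nu$.

The group $\IZ/q\IZ$ acts on the fibres of $\nu$ as the group of all $q$-th roots of unity. So $F=\nu^{\otimes q}/\IS^1$ is a complex line bundle over $S$. The map $u\mapsto u^{\otimes q}$ induces a homeomorphism $\nu/\IS^1\to F$, which is a diffeomorphism off the zero section. Choose a complex structure on $S$ inducing the orientation given by $\omega$, and a holomorphic structure on $F$. This extends the smooth structure of $Q$ across $S$ and makes a neighbourhood of $S$ a complex surface.

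Lift a coordinate disc of $S$, with coordinate $z$, to a disc $\Delta\subset C$. Then $\nu|_\Delta$ is a slice. Let $w$ be its fibre coordinate with respect to a $q$-th root of a holomorphic frame of $F$. In these coordinates $\Pi(z,w)=(z,w^q)$.

Near $C$, but off $C$, pull the complex structure of $F$ back to $\xi$ by $d\Pi$. The result is invariant, and on each slice it is the standard structure in the coordinates $(z,w)$. It therefore extends smoothly across $C$. Along $C$ it is the sum of $\omega$-compatible structures on $\xi\cap TC$ and $\nu$, so it is tamed by $\omega$ near $C$.

Finally, $\omega$ descends to a symplectic form on $Q\setminus\bigcup_jS_j$. The tamed complex structures on a symplectic vector space form a contractible space. After shrinking the neighbourhoods of the $S_j$, we can therefore extend their complex structures to a tamed almost complex structure on the rest of $Q$. Its pull-back defines $J$ on the rest of $X$.
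\end{proof}

We write $S_j$ also for the Poincar\'e dual class in $H^2(Q)$, and $[C_j]\in H^2_{\IS^1}(X)$ for the equivariant Poincar\'e dual of $C_j$. By (ii), $\Pi$ has degree $q_j$ on the normal discs of $C_j$. Thus, under the identification $H^2(Q)\cong H^2_{\IS^1}(X)$,
\begin{equation}\label{eqdual}
S_j=q_j[C_j].
\end{equation}

\begin{prop}\label{propchern}
The first Chern class of $Q$ is
\begin{equation}\label{eqchern}
c_1(Q)=Ne+\sum_{j=1}^k\Bigl(1-\frac1{q_j}\Bigr)S_j .
\end{equation}
\end{prop}

\begin{proof}
Let $c_1(\xi)\in H^2_{\IS^1}(X)$ be the equivariant first Chern class of $(\xi,J)$. The determinant of $d\Pi$ is an invariant section of $(\det\xi)^*\otimes\Pi^*\det TQ$. By Lemma~\ref{lemsmooth} it vanishes only along the $C_j$, where it is given on slices by $q_jw^{q_j-1}$. Hence
\[
c_1(Q)=c_1(\xi)+\sum_{j=1}^k(q_j-1)[C_j].
\]
In view of \eqref{eqdual}, it remains to show that $c_1(\xi)=Ne$.

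Choose an invariant Hermitian metric and an invariant Hermitian connection $\nabla$ on $\det\xi$. After adding an invariant multiple of $i\lambda$ to $\nabla$, we may assume that parallel transport along the orbits is given by the action. The Chern form of $\nabla$ is then basic and represents $c_1(\xi)$.

Rescale the section $\sigma$ to unit length, which does not change the winding number in \eqref{eqwinding}. Write $\nabla\sigma=-2\pi i\,\theta\otimes\sigma$ with a real one-form $\theta$ on $X$. The Chern form is $d\theta$. The left side of \eqref{eqwinding} is parallel along the orbit of $v$, so $f_v'/f_v=2\pi i\,\theta(Z)$. Thus $\theta$ has integral $N$ over $t\mapsto\varphi_t(v)$, $0\le t\le1$, for every $v$.

The average $\bar\theta=\int_0^1\varphi_t^*\theta\,dt$ is therefore an invariant form with $\bar\theta(Z)=N$ and $d\bar\theta=d\theta$. So $\bar\theta-N\lambda$ is basic, and $d\theta-N\omega$ is its differential. This proves $c_1(\xi)=Ne$.
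\end{proof}

\section{Freeness of the geodesic flow}\label{secproof}

We use three standard facts about a closed almost complex four-manifold $Q$ (see \cite[Chapter~1]{GS}):
\[
c_1^2=2\chi(Q)+3\sign(Q),\qquad c_1^2\equiv\sign(Q)\pmod 8,\qquad c_1\cdot S=2+S\cdot S.
\]
The third is the adjunction formula for an embedded sphere $S$ with complex tangent planes.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Since $\chi(Q)=4$, the first two facts show that $\sign(Q)$ is divisible by $4$. As $b_2(Q)=2$, we obtain
\[
\sign(Q)=0,\qquad c_1^2=8 .
\]
In particular, the orthogonal complement in $H^2(Q)$ of a class of positive square is negative definite.

Suppose that $k\geq1$, and put $s_j=S_j\cdot S_j$. The spheres $S_j$ are disjoint, and $e\cdot S_j=a_j/q_j$. Evaluating \eqref{eqchern} on $S_j$ gives $2+s_j=Na_j/q_j+(1-1/q_j)s_j$, that is,
\begin{equation}\label{eqself}
s_j=Na_j-2q_j .
\end{equation}
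We have $a_j\geq2$ by Proposition~\ref{propstructure} and $N>q_j$ by Lemma~\ref{lemcount}. So the $S_j$ are pairwise orthogonal classes of positive square. Hence $k=1$.

We drop the index $j$ and set $\beta=1-1/q$, so that $\frac12\le\beta<1$. By \eqref{eqe} and \eqref{eqchern},
\[
0<(Ne)^2=(c_1-\beta S)^2=8-2\beta(2+s)+\beta^2s=(2-\beta)(4-\beta s).
\]
Thus $s<4/\beta\leq8$. Lemma~\ref{lemcount} now gives $N=q+1$, so $s=(q+1)a-2q$ by \eqref{eqself}. If $a\geq4$, then $s\geq2q+4\geq8$. Since $a$ is even, it follows that $a=2$ and $s=2$. Then $c_1\cdot S=4$, and
\[
(c_1-2S)\cdot S=0,\qquad (c_1-2S)^2=8-16+8=0 .
\]
The orthogonal complement of $S$ is negative definite, so $c_1=2S$. Now \eqref{eqchern} reads
\[
Ne=(2-\beta)S .
\]
Pull this back to $X$. By \eqref{eqe} and \eqref{eqdual}, the Poincar\'e dual of $C$ vanishes in $H^2(X)$. So $C$ is zero in $H_3(X;\IR)$, and $\pi_M:C\to M$ has degree zero. This contradicts Lemma~\ref{lemdegree}. Hence $k=0$, and the action is free.
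\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
By Theorem~\ref{thmA}, every isotropy group has order $1$, and the first of the two alternatives holds.
\end{proof}

\begin{remark}\label{remlens}
The second assertion of Corollary~\ref{corB} is false without simple connectivity. View the round $\IS^3$ as the unit quaternions. The isometry $x\mapsto e^{2\pi i/3}\,x\,e^{2\pi i/5}$ generates a group $\Gamma$ of order $15$ that acts freely. On the space $\IS^2\times\IS^2$ of oriented great circles, the generator acts by a rotation of order $3$ on one factor and of order $5$ on the other. The circles with nontrivial stabilizer form the connected set
\[
(\{\text{poles}\}\times\IS^2)\cup(\IS^2\times\{\text{poles}\}).
\]
They project exactly to the geodesics of $\IS^3/\Gamma$ that are shorter than $2\pi$. So this lens space has a nonempty connected isotropy set.
\end{remark}

\end{document}
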